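\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\mA}{{\mathcal A}}
\newcommand{\mC}{{\mathcal C}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mN}{{\mathcal N}}
\newcommand{\mP}{{\mathcal P}}
\newcommand{\mX}{{\mathcal X}}
\newcommand{\mY}{{\mathcal Y}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\ta}{{\scriptscriptstyle\parallel}}
\newcommand{\no}{{\scriptscriptstyle\perp}}
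\newcommand{\pd}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tb}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\NT}{\widetilde N_*}

\title[Adapted averages and complex perturbations]{Adapted averages and complex perturbations of Neumann and Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Auscher, Axelsson and Hofmann on $L_2$ boundary value problems for $t$-independent elliptic equations whose coefficients are close to a block, constant or real symmetric matrix. The solution of the Kato square root problem is not assumed. We approximate the resolvents of the associated first order operator, cube by cube, by local null solutions with prescribed mean. Pythagoras' theorem and a telescoping sum control the error. This yields the quadratic estimate and the non-tangential maximal estimate together, without off-diagonal bounds, a $T(b)$ stopping time argument or $L_p$ theory for the equation.
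\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorem of Auscher, Axelsson and Hofmann~\cite{AAH}, which concerns the equation
\begin{equation}\label{eq:second}
  \divv_{t,x}A(x)\nabla_{t,x}U(t,x)=0,\qquad t>0,\quad x\in\R^n,\quad n\ge1.
\end{equation}
Here $A$ is a bounded, measurable, complex $(n+1)\times(n+1)$ matrix function. It is \emph{accretive}: the best constant $\kappa_A$ in $\re(A(x)v,v)\ge\kappa_A|v|^2$ is positive. We split vectors as $v=(v_\no,v_\ta)\in\C\times\C^n$, put $L_2=L_2(\R^n;\C^{n+1})$, and write $\|\cdot\|$ for all $L_2$ norms over $\R^n$. In terms of $F=\nabla_{t,x}U$, equation \eqref{eq:second} reads
\begin{equation}\label{eq:first}
  \pd_t(AF)_\no+\divv_x(AF)_\ta=0,\qquad \pd_tF_\ta=\nabla_xF_\no,\qquad \curl_xF_\ta=0,
\end{equation}
with $x$-derivatives taken as distributions. We call $F_t=F(t,\cdot)$ an \emph{admissible field with trace $f$} if it belongs to $C^1(\R_+;L_2)$, solves \eqref{eq:first}, and has the $L_2$ limits $f$ at $t=0$ and $0$ at $t=\infty$. The problems posed in \cite{AAH} are the following.

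\medskip\noindent THE NEUMANN PROBLEMS (Neu-$A$) AND (Neu$^\perp$-$A$).

For $g\in L_2(\R^n;\C)$, find an admissible field whose trace satisfies $(Af)_\no=g$, respectively $f_\no=g$.

\medskip\noindent THE REGULARITY PROBLEM (Reg-$A$).

For a gradient field $g\in L_2(\R^n;\C^n)$, find an admissible field with $f_\ta=g$.

\medskip\noindent THE DIRICHLET PROBLEM (Dir-$A$).

For $u\in L_2(\R^n;\C)$, find $U\in C^2(\R_+;L_2(\R^n;\C))$ such that $\nabla_{t,x}U$ belongs to $C^1(\R_+;L_2)$ and solves \eqref{eq:first}, with the $L_2$ limits $U_t\to u$ as $t\to0$, and $U_t\to0$, $\nabla_{t,x}U_t\to0$ as $t\to\infty$.

\medskip
Fix $0<c_0<1$ and $c_1>0$. Solutions are measured by
$$
  \tb{G_t}^2=\int_0^\infty\|G_t\|^2\,\frac{dt}t,\qquad
  \NT(G)(x)^2=\sup_{t>0}\fint_{|s-t|<c_0t}\fint_{|y-x|<c_1t}|G(s,y)|^2\,dy\,ds.
$$

\begin{thm}[{\cite[Theorem 1.1]{AAH}}]\label{thm:main}
Let $A_0$ be bounded and accretive, and of one of the following types.
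\begin{itemize}
\item[{\rm(b)}] Block: $(A_0)_{\no\ta}=0$ and $(A_0)_{\ta\no}=0$.
\item[{\rm(c)}] Constant.
\item[{\rm(s)}] Real symmetric, or more generally Hermitian.
\end{itemize}
There is $\epsilon=\epsilon(n,\|A_0\|_\infty,\kappa_{A_0})>0$ such that, whenever $\|A-A_0\|_\infty<\epsilon$, each of the four problems has exactly one solution for every datum. These solutions obey
\begin{gather}
  \|g\|\approx\|f\|\approx\sup_{t>0}\|F_t\|\approx\tb{t\pd_tF_t}\approx\|\NT(F)\|,\label{eq:normsF}\\
  \|u\|\approx\sup_{t>0}\|U_t\|\approx\tb{t\pd_tU_t}\approx\tb{t\nabla_xU_t}\approx\|\NT(U)\|.\label{eq:normsU}
\end{gather}
If $S_A$ is the map from datum to solution and $\mX$ is any of these norms, then
$$
  \|S_{A_2}-S_{A_1}\|_{L_2\to\mX}\lesssim\|A_2-A_1\|_\infty\qquad\text{when }\|A_i-A_0\|_\infty<\epsilon,\ i=1,2.
$$
\end{thm}

Constants implicit in $\lesssim$ and $\approx$ depend only on $n$, on an upper bound for the coefficients and on a lower bound for their accretivity constant. In estimates of $\NT$ they also depend on $c_0$ and $c_1$.

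We briefly recall the earlier work. Real symmetric coefficients were treated by Jerison and Kenig~\cite{JK} and by Kenig and Pipher~\cite{KP}, and the Dirichlet problem near constant coefficients by Fabes, Jerison and Kenig~\cite{FJK}. The block case contains the Kato square root estimate of Auscher, Hofmann, Lacey, McIntosh and Tchamitchian~\cite{AHLMT}. Every proof of Theorem~\ref{thm:main} must therefore quote or reprove a result of that strength. The proof in \cite{AAH} perturbs quadratic estimates for an operator on the full exterior algebra. An approach by layer potentials is in \cite{AAAHK}.

The simplest previous proof that we know is due to Auscher, Axelsson and McIntosh. In \cite{AAM1}, which also covers Hermitian coefficients, they reduce the theorem to a quadratic estimate of Axelsson, Keith and McIntosh~\cite{AKM}, and in \cite{AAM2} they prove that estimate directly. Their proof uses off-diagonal bounds, a principal part approximation, test functions depending on a small parameter, a decomposition of matrix space into sectors, and a stopping time argument in each sector. The $T(b)$ scheme is still the one used in current work on square roots, for example \cite{Ny}. The estimate of $\NT$ needs a further argument, which in \cite{AAH} rests on Caccioppoli's inequality, \v Sne\u\i berg's theorem and $L_p$--$L_q$ off-diagonal bounds.

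We keep the algebraic reduction of \cite{AAM1}, and replace all the analysis just listed by one approximation result, Proposition~\ref{prop:approx}.

\subsection{Operators and averages}

Following \cite{AAM1}, define matrices $X=X_A$ and $B=B_A$ and an operator $D$ by
\begin{equation}\label{eq:XB}
  Xv=((Av)_\no,v_\ta),\qquad BXv=(v_\no,(Av)_\ta),\qquad
  D=\begin{bmatrix}0&\divv_x\\-\nabla_x&0\end{bmatrix}.
\end{equation}
The matrix $X$ has a bounded inverse, since it is triangular and $|A_{\no\no}|\ge\kappa_A$. The matrix $B$ is bounded, and it is accretive since $\re(BXv,Xv)=\re(Av,v)$. For $h_t=XF_t$, the system \eqref{eq:first} becomes
\begin{equation}\label{eq:ode}
  \pd_th_t+DBh_t=0,\qquad h_t\in\mH:=\{h\in L_2:\curl_xh_\ta=0\}.
\end{equation}
The difficulty of Theorem~\ref{thm:main} lies in the next two estimates. Both are known; what is new is their proof.

\begin{thm}\label{thm:res}
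Let $B$ be any bounded accretive matrix function and $R_t=(I+itDB)^{-1}$. Then
$$
  \tb{R_th-R_{-t}h}+\|\NT(R_th)\|\lesssim\|h\|,\qquad h\in\mH.
$$
\end{thm}

The idea is as follows. On a cube $Q$, we project the constant vectors orthogonally onto the $t$-independent solutions of \eqref{eq:ode} in $Q$. This gives a matrix function $b_Q$, whose mean $m_Q$ is uniformly positive definite on \emph{every} cube. Hence no cubes have to be discarded by a stopping time. Solutions restrict to subcubes, so $(m_Q)$ is a bounded submartingale, and the squared increments of $b_Q$ and $m_Q$ are dominated by a telescoping sum. We deduce that on cubes of side about $|t|$, the function $R_th$ is close to the \emph{adapted average} $b_Qm_Q^{-1}\av h_Q$, where $\av h_Q=\fint_Qh$. This average does not depend on the sign of $t$, which gives the first estimate. Its size is controlled by the maximal function of $h$, which gives the second.

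\begin{ex}
When $n=1$, the $t$-independent solutions are $B^{-1}w$ with $w\in\C^2$, so the adapted average is $B^{-1}\av{B^{-1}}_Q^{-1}\av h_Q$. This is a matrix form of the martingale that Coifman, Jones and Semmes~\cite{CJS} used for the Cauchy integral on Lipschitz curves.
\end{ex}

\subsection{Outline and remarks}

Section~\ref{sec:op} turns the boundary value problems into operator equations, and Section~\ref{sec:unpert} solves these for $A_0$. The arguments there are in substance those of \cite{AAH,AAM1}, and are included to make the proof complete. The new part is Sections~\ref{sec:averages} and \ref{sec:approx}. They prove Theorem~\ref{thm:res} and rely only on Section~\ref{sec:basic}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}. Apart from textbook facts, the only result we quote is McIntosh's abstract theorem on functional calculus. We do not discuss the separate theorem in \cite{AAH} on transmission problems for $k$-forms.

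Several ideas in Section~\ref{sec:quad} come from elsewhere. The matrices $m_Q$ are modelled on the subadditive coarse-grained matrices of quantitative homogenization, due to Armstrong, Kuusi, Mourrat and Smart \cite{AS,AKMbook,AK}. The proof of \eqref{eq:weak} is a version of the multiscale Poincar\'e inequality of that theory. Testing on local solutions with prescribed mean goes back, for square roots, to Auscher and Tchamitchian~\cite{AT}. We glue local solutions as in the partition of unity method \cite{MB}, and average over dyadic grids as Garnett and Jones do in \cite{GJ}. We are not aware of an earlier use of subadditivity to prove the Kato estimate or Theorem~\ref{thm:res}.

\section{Operator theory}\label{sec:op}

\subsection{Basic operators and resolvent bounds}\label{sec:basic}

With its maximal domain, $D$ is a self-adjoint Fourier multiplier in $L_2$. For $\xi\ne0$, let $\Pi_\xi$ be the orthogonal projection of $\C^{n+1}$ onto the plane $\mH_\xi$ spanned by $(1,0)$ and $(0,\xi)$. The symbol $D_\xi$ satisfies $D_\xi^2=|\xi|^2\Pi_\xi$. Writing $\curl g=(\pd_ig_j-\pd_jg_i)_{1\le i<j\le n}$, we also have
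\begin{equation}\label{eq:curl}
  |\widehat{\curl g}(\xi)|=|\xi|\,|(I-\Pi_\xi)\hat g(\xi)|.
\end{equation}
So the multiplier $\Pi$ with symbol $\Pi_\xi$ is the orthogonal projection onto $\mH$, and $\mH$ is the closure of the range of $D$.

Let $B$ be bounded and accretive. For some $\theta_0>0$, the matrices $e^{-i\theta}B^{-1}$ with $|\theta|\le\theta_0$ are uniformly accretive. If $\tau=te^{i\theta}$ with $t$ real, then
$$
  \re e^{-i\theta}\big((B^{-1}+i\tau D)g,g\big)=\re(e^{-i\theta}B^{-1}g,g)\gtrsim\|g\|^2,
$$
and similarly for the adjoint. Hence
\begin{equation}\label{eq:res}
  R_\tau=(I+i\tau DB)^{-1}=B^{-1}(B^{-1}+i\tau D)^{-1}
\end{equation}
exists on $L_2$, with $\|R_\tau\|\lesssim1$. It preserves $\mH$, since $R_\tau g-g$ lies in the range of $D$. Thus the restriction $T$ of $DB$ to $\mH$ is \emph{bisectorial} of angle $\omega=\pi/2-\theta_0$. This means that $\|(\lambda-T)^{-1}\|\lesssim1/|\lambda|$ outside the closure of
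$$
  S_\omega=\{\lambda\ne0:|\arg\lambda|<\omega\text{ or }|\arg(-\lambda)|<\omega\}.
$$
The operator $\tilde B=\Pi B|_\mH$ is accretive, hence invertible on $\mH$, and $T=D\tilde B$. It follows that $T$ is injective with dense domain and range, and that $T^*=\tilde B^*D$ is similar to $D\tilde B^*=DB^*|_\mH$.

We also need two elementary facts about $\NT$:
\begin{equation}\label{eq:NT}
  \lim_{t\to0}\|G_t\|\le\|\NT(G)\|\lesssim\tb{G_t},
\end{equation}
the first whenever the limit exists. Indeed, by Fubini's theorem $\|\NT(G)\|^2$ is at least $\fint_{|s-t|<c_0t}\|G_s\|^2ds$ for each $t$. For the second, integrate in $x$ the bound
$$
  \NT(G)(x)^2\lesssim\iint_{|y-x|<cs}|G(s,y)|^2\,\frac{dy\,ds}{s^{n+1}},\qquad c=\frac{c_1}{1-c_0}.
$$

\subsection{Functional calculus}

Fix $\nu\in(\omega,\pi/2)$. Let $H_\infty$ be the algebra of bounded holomorphic functions on $S_\nu$. Let $\Psi$ consist of those that are $O(\min(|\lambda|^a,|\lambda|^{-a}))$ for some $a>0$.

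\begin{thm}[McIntosh \cite{Mc,ADM}]\label{thm:Mc}
Let $T$ be an injective bisectorial operator of angle $\omega$ in a Hilbert space. Suppose that $\tb{tT(I+t^2T^2)^{-1}h}\le C\|h\|$ for all $h$, and likewise for $T^*$. Then there is a bounded unital homomorphism $\varphi\mapsto\varphi(T)$ from $H_\infty$ to the bounded operators, consistent with the resolvents, with the following properties.
\begin{itemize}
\item[{\rm(i)}] For $\psi\in\Psi$, the operator $\psi(T)$ is the Cauchy integral of $\psi(\lambda)(\lambda-T)^{-1}$ over $\pd S_\mu$, $\omega<\mu<\nu$, and $\tb{\psi(tT)h}\lesssim\|h\|$. The reverse estimate holds if $\psi$ vanishes identically on neither half of $S_\nu$.
\item[{\rm(ii)}] If $\varphi_j\to\varphi$ boundedly and locally uniformly, then $\varphi_j(T)\to\varphi(T)$ strongly.
\end{itemize}
The constants depend only on $C$, $\omega$, $\nu$, $\psi$ and the resolvent bounds.
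\end{thm}

On $\mH$ we have $R_{-t}-R_t=2itT(I+t^2T^2)^{-1}$. So Theorem~\ref{thm:res}, applied to $B$ and $B^*$, verifies the hypothesis for our operator $T$, which we denote by $T_A$ when $B=B_A$. Let $\chi^\pm$ be the indicator function of $\pm\re\lambda>0$, and let $[\lambda]=(\chi^+(\lambda)-\chi^-(\lambda))\lambda$. We write
$$
  E^\pm_A=\chi^\pm(T_A),\qquad \mH_A^+=E_A^+\mH,\qquad e^{-t|T|}=(e^{-t[\,\cdot\,]})(T).
$$

\begin{lem}\label{lem:hol}
Let $A^z$ be an affine function of $z$ in a complex disc, uniformly bounded and accretive there. Then $\varphi(T_{A^z})$ is holomorphic in $z$ for each $\varphi\in H_\infty$. In particular, $\|E^+_{A'}-E^+_A\|\lesssim\|A'-A\|_\infty$ if $\|A'-A\|_\infty\le\kappa_A/4$.
\end{lem}

\begin{proof}
Both $B$ and $B^{-1}$ are holomorphic in $z$. By a Neumann series so are the resolvents \eqref{eq:res}, and hence so is $\psi(T)$ for $\psi\in\Psi$. The functions $\varphi(\lambda)\big((1+\lambda^2/j^2)^{-1}-(1+j^2\lambda^2)^{-1}\big)$ in $\Psi$ exhibit $\varphi(T)$ as a uniformly bounded strong limit of holomorphic families, and such a limit is holomorphic. The last claim is Cauchy's estimate on a disc of radius $\kappa_A/2$.
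\end{proof}

\subsection{Solutions and boundary equations}

\begin{lem}\label{lem:hardy}
The admissible fields are exactly the fields $F_t=X^{-1}e^{-t|T|}h$ with $h\in\mH_A^+$. Such a field lies in $C^\infty(\R_+;L_2)$, has trace $f=X^{-1}h$, and satisfies $\|\pd_tF_t\|\lesssim\|h\|/t$ and
$$
  \|h\|\approx\|f\|\approx\sup_{t>0}\|F_t\|\approx\tb{t\pd_tF_t}\approx\|\NT(F)\|.
$$
\end{lem}

\begin{proof}
Let $h\in\mH_A^+$. By Theorem~\ref{thm:Mc}, $h_t=e^{-t|T|}h$ is a smooth solution of \eqref{eq:ode} with limits $h$ and $0$, and $\|h_t\|+\|t\pd_th_t\|\lesssim\|h\|$. Part (i) with $\psi=\lambda e^{-[\lambda]}$ gives $\tb{t\pd_th_t}\approx\|h\|$. Next, $h_t=R_th+\psi(tT)h$ with $\psi=e^{-[\lambda]}-(1+i\lambda)^{-1}\in\Psi$. So Theorem~\ref{thm:res} and \eqref{eq:NT} give $\|\NT(h_t)\|\approx\|h\|$.

Conversely, let $F$ be admissible and $h_t=XF_t$. By \eqref{eq:ode}, the function $s\mapsto e^{-(t-s)|T|}E_A^+h_s$ has derivative zero on $(0,t)$, and $s\mapsto e^{-(s-t)|T|}E_A^-h_s$ has derivative zero on $(t,\infty)$. Comparing limits at the endpoints gives $E_A^+h_t=e^{-t|T|}E_A^+Xf$ and $E_A^-h_t=0$.
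\end{proof}

By \eqref{eq:XB}, the data for (Neu-$A$), (Reg-$A$) and (Neu$^\perp$-$A$) are respectively
$$
  \Gamma_Ah=h_\no,\qquad \Gamma_Ah=h_\ta,\qquad \Gamma_Ah=(Bh)_\no.
$$
In each case $\Gamma_A$ maps $\mH$ into a Hilbert space $\mY$ of data that does not depend on $A$. The problem is uniquely solvable for all data precisely when $\Gamma_A:\mH_A^+\to\mY$ is bijective. We then denote the inverse by $W_A$.

\begin{lem}\label{lem:stable}
Suppose that $W_A$ exists and $\|W_A\|\le K$. There is $\delta\in(0,\kappa_A/4)$, depending only on $K$, $n$ and the bounds for $A$, such that if $\|A'-A\|_\infty<\delta$, then $W_{A'}$ exists, $\|W_{A'}\|\le2K$, and
\begin{equation}\label{eq:W}
  W_{A'}=E^+_{A'}W_A(\Gamma_{A'}E^+_{A'}W_A)^{-1}.
\end{equation}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:hol}, the operators $E^+_{A'}-E_A^+$ and $\Gamma_{A'}E^+_{A'}-\Gamma_AE_A^+$ have norm at most $C\delta$. Choose $\delta$ with $C(K+1)\delta\le1/2$. Then $\Gamma_{A'}E^+_{A'}W_A$ is within $1/2$ of the identity on $\mY$, so \eqref{eq:W} defines a right inverse. For $h\in\mH^+_{A'}$ we have
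$$
  \|h\|\le\|E_A^+h\|+C\delta\|h\|\le K\|\Gamma_AE_A^+h\|+C\delta\|h\|\le K\|\Gamma_{A'}h\|+\tfrac12\|h\|,
$$
which gives injectivity and the norm bound.
\end{proof}

\section{Invertibility for the unperturbed coefficients}\label{sec:unpert}

\begin{prop}\label{prop:unpert}
If $A$ is of type {\rm(b)}, {\rm(c)} or {\rm(s)}, then $W_A$ exists for each of the three problems, and $\|W_A\|\lesssim1$.
\end{prop}

For each type we prove below the a priori estimate
\begin{equation}\label{eq:apriori}
  \|h\|\lesssim\min\big(\|h_\no\|,\|h_\ta\|,\|(Bh)_\no\|\big),\qquad h\in\mH_A^+.
\end{equation}
We also prove surjectivity for block matrices, and so for $A=I$. This is enough. Indeed, the matrices $(1-s)I+sA$, $0\le s\le1$, have the same type as $A$ and satisfy \eqref{eq:apriori} uniformly. So Lemma~\ref{lem:stable} carries invertibility from $s=0$ to $s=1$ in steps of fixed length.

We use the reflection $Nv=(-v_\no,v_\ta)$, which preserves $\mH$ and anticommutes with $D$.

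\subsection{The block case}

Here $B$ commutes with $N$. Thus $NTN=-T$ and $NE_A^\pm=E_A^\mp N$. If $h\in\mH_A^+$, then $E_A^+Nh=0$, so $h=E_A^+(h\pm Nh)$. Together with $(Bh)_\no=A_{\no\no}^{-1}h_\no$, this gives \eqref{eq:apriori}.

If $g\in\mH$ and $Ng=\pm g$, then $h=2E_A^+g$ satisfies $\frac12(h\pm Nh)=E_A^+g+E_A^-g=g$. Hence the three maps $\Gamma_A$ are onto.

\subsection{The constant case}

Now $T$ is the Fourier multiplier with symbol $T_\xi=D_\xi\Pi_\xi B$ on the plane $\mH_\xi$, and $|T_\xi v|\approx|\xi||v|$ there. By Theorem~\ref{thm:Mc}(i) and (ii), $E_A^+$ has symbol $\chi^+(T_\xi)$.

No eigenvalue of $T_\xi$ lies on the imaginary axis. For if $T_\xi v=i\mu v$ with $\mu$ real and $v\ne0$, then $i\mu(v,Bv)=(D_\xi Bv,Bv)$ is real, which forces $\mu=0$, whereas $T_\xi$ is injective. Deforming $B$ linearly to $I$, we see that $T_\xi$ has one eigenvalue in each open half plane.

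Let $h\in\mH_A^+$, $v=\hat h(\xi)$ and $v'=\Pi_\xi Bv$. For almost every $\xi$ we then have $D_\xi v'=\lambda v$ with $|\lambda|\approx|\xi|$. Since $D_\xi/|\xi|$ interchanges the normal and tangential lines of $\mH_\xi$ isometrically, $|v'_\no|\approx|v_\ta|$ and $|v'_\ta|\approx|v_\no|$. Hence $|v|^2\lesssim|(v',v)|\lesssim|v_\no||v_\ta|$. So $|v_\no|$, $|v_\ta|$ and $|(Bv)_\no|=|v'_\no|$ are all comparable to $|v|$, and \eqref{eq:apriori} follows.

\subsection{The Hermitian case}

The matrix $NB$ is Hermitian, because
$$
  (NBXv,Xv)=(Av,v)-2\re\big((Av)_\no\overline{v_\no}\big)
$$
is real. Let $h\in\mH_A^+$ and $h_t=e^{-t|T|}h$. Since $ND=-DN$,
$$
  \pd_t(NBh_t,h_t)=-2\re(NBh_t,DBh_t)=0.
$$
Letting $t\to0$ and $t\to\infty$ gives the Rellich identity $(NBh,h)=0$. Therefore
$$
  \|h\|^2\lesssim\re(Bh,h)=2\re((Bh)_\no,h_\no)=2\re((Bh)_\ta,h_\ta),
$$
and the Cauchy--Schwarz inequality yields \eqref{eq:apriori}. This completes the proof of Proposition~\ref{prop:unpert}.

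\section{Quadratic and maximal estimates}\label{sec:quad}

Let $B$ be any bounded accretive matrix function. Cubes are open and parallel to the axes. We write $Q\prec P$ if $Q$ is one of the $2^n$ cubes obtained by bisecting the sides of $P$. The norm and scalar product of $L_2(Q)$ carry the subscript $Q$, and $|m|$ is the Hilbert--Schmidt norm of a matrix $m$. For $y\in\R^n$ and $k\in\Z$, let $\triangle^y_k$ be the grid of cubes $y+2^k(j+(0,1)^n)$, $j\in\Z^n$, and let $\triangle^y=\bigcup_k\triangle_k^y$. Finally, $Mh(x)=\sup_{Q\ni x}\av{|h|}_Q$ is the Hardy--Littlewood maximal function.

\subsection{Adapted averages}\label{sec:averages}

Put $\mD g=(DBg,\curl g)$, in the sense of distributions. For smooth scalar $\eta$ we have the product rule
\begin{equation}\label{eq:product}
  \mD(\eta g)=\eta\,\mD g+\sum_{j=1}^n(\pd_j\eta)\,Z_jg,
\end{equation}
where the $Z_j$ are matrix functions with $\|Z_j\|_\infty\lesssim1$.

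\begin{defn}
For a cube $Q$, let $\mN(Q)$ be the closed subspace of all $g\in L_2(Q;\C^{n+1})$ with $\mD g=0$ in $Q$. For $w\in\C^{n+1}$, let $b_Qw$ be the orthogonal projection of the constant function $w$ onto $\mN(Q)$. This defines a matrix function $b_Q$ on $Q$, and we set $m_Q=\av{b_Q}_Q$.
\end{defn}

\begin{lem}\label{lem:positive}
The matrix $m_Q$ is Hermitian, and $I\lesssim m_Q\le I$.
\end{lem}

\begin{proof}
Since the projection is orthogonal,
\begin{equation}\label{eq:energy}
  |Q|(m_Qw,w)=(b_Qw,w)_Q=\|b_Qw\|_Q^2\le|Q||w|^2.
\end{equation}
This proves all but the lower bound. Let $V$ be the closure in $L_2(Q)$ of $\{D\phi:\phi\in C_0^\infty(Q;\C^{n+1})\}$. Its elements have mean zero and vanishing curl. The Lax--Milgram lemma gives $v\in V$ with $B(w+v)\perp V$ and $\|v\|_Q\lesssim|Q|^{1/2}|w|$. Then $w+v\in\mN(Q)$, so
$$
  |Q||w|^2=(w+v,w)_Q=(w+v,b_Qw)_Q\lesssim|Q|^{1/2}|w|\,\|b_Qw\|_Q.
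$$
Now apply \eqref{eq:energy}.
\end{proof}

The next lemma takes the place of the $T(b)$ argument.

\begin{lem}\label{lem:packing}
Let $\alpha_P=\sum_{Q\prec P}\big(\|b_Q-b_P\|_Q^2+|Q||m_Q-m_P|^2\big)$. Then
$$
  \sum_{P\in\triangle^y,\ P\subset P_0}\alpha_P\le2(n+1)|P_0|\qquad\text{for all }P_0\in\triangle^y.
$$
\end{lem}

\begin{proof}
Set $d_P=\sum_{Q\prec P}|Q|(m_Q-m_P)$. If $Q\prec P$, then $b_Pw$ restricts to an element of $\mN(Q)$. Pythagoras' theorem gives
$$
  \|b_Qw-b_Pw\|_Q^2=\|w-b_Pw\|_Q^2-\|w-b_Qw\|_Q^2.
$$
By \eqref{eq:energy}, $\|w-b_Qw\|_Q^2=|Q|((I-m_Q)w,w)$, and likewise for $P$. Summing over $Q$, we get
$$
  \sum_{Q\prec P}\|b_Qw-b_Pw\|_Q^2=(d_Pw,w).
$$
Thus $d_P\ge0$ and $\sum_{Q\prec P}\|b_Q-b_P\|_Q^2=\tr d_P$. Expanding the squares, we also have
$$
  \sum_{Q\prec P}|Q||m_Q-m_P|^2=\sum_{Q\prec P}|Q||m_Q|^2-|P||m_P|^2-2\tr(m_Pd_P).
$$
Here $\tr(m_Pd_P)\ge0$, as both matrices are positive semidefinite. Consequently
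$$
  \alpha_P\le\sum_{Q\prec P}\Phi(Q)-\Phi(P),\qquad\text{where }\Phi(Q)=|Q|\big(\tr m_Q+|m_Q|^2\big).
$$
The right hand side telescopes over any finite number of generations below $P_0$, and $0\le\Phi(Q)\le2(n+1)|Q|$.
\end{proof}

\begin{defn}
The \emph{adapted average} of $h\in L_2$ over $Q$ is $\mA_Qh=b_Qm_Q^{-1}\av h_Q$. We write $\mA_k^yh$ for the function equal to $\mA_Qh$ on each $Q\in\triangle_k^y$.
\end{defn}

By construction and Lemma~\ref{lem:positive},
\begin{equation}\label{eq:props}
  \mA_Qh\in\mN(Q),\qquad\av{\mA_Qh}_Q=\av h_Q,\qquad\|\mA_Qh\|_Q^2\lesssim|Q||\av h_Q|^2\le\|h\|_Q^2.
\end{equation}
We measure $h-\mA^y_kh$ in the possibly infinite norm
$$
  \|g\|_{-1}=\big\||\xi|^{-1}\hat g\big\|=\sup\{|(g,\phi)|:\phi\in H^1(\R^n;\C^{n+1}),\ \|\nabla\phi\|\le1\}.
$$

\begin{prop}\label{prop:square}
For all $h\in L_2$ and $y\in\R^n$,
\begin{align}
  \sum_{k\in\Z}\|\mA^y_kh-\mA^y_{k+1}h\|^2&\lesssim\|h\|^2,\label{eq:square}\\
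  \sum_{k\in\Z}4^{-k}\|h-\mA^y_kh\|_{-1}^2&\lesssim\|h\|^2.\label{eq:weak}
\end{align}
\end{prop}

\begin{proof}
On a cube $Q\prec P$ we have
$$
  \mA_Qh-\mA_Ph=b_Qm_Q^{-1}\big(\av h_Q-\av h_P\big)+\big(b_Qm_Q^{-1}(m_P-m_Q)+b_Q-b_P\big)m_P^{-1}\av h_P.
$$
So the left hand side of \eqref{eq:square} is at most a constant times
$$
  \sum_{P\in\triangle^y}\sum_{Q\prec P}|Q||\av h_Q-\av h_P|^2+\sum_{P\in\triangle^y}\alpha_P|\av h_P|^2.
$$
The first sum is at most $\|h\|^2$, by orthogonality of martingale differences. The second is bounded by Carleson's lemma, whose proof we recall. In any finite subfamily of $\triangle^y$, the maximal cubes with $|\av h_P|^2>\lambda$ are disjoint and lie in $\{(Mh)^2>\lambda\}$. By Lemma~\ref{lem:packing}, the sum of $\alpha_P$ over all $P$ with $|\av h_P|^2>\lambda$ is therefore at most $2(n+1)|\{(Mh)^2>\lambda\}|$. Integrating in $\lambda$ gives the bound $2(n+1)\|Mh\|^2\lesssim\|h\|^2$.

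For \eqref{eq:weak}, note that if $g\in L_2$ has mean zero on each cube of $\triangle_j^y$, then $\|g\|_{-1}\lesssim2^j\|g\|$ by Poincar\'e's inequality. This applies to $\mA^y_{j-1}h-\mA^y_jh$. It also applies to $h-\mA_j^yh$, and shows that $\|h-\mA_j^yh\|_{-1}\to0$ as $j\to-\infty$. Hence
$$
  2^{-k}\|h-\mA_k^yh\|_{-1}\lesssim\sum_{j\le k}2^{j-k}\|\mA^y_{j-1}h-\mA^y_jh\|.
$$
Now \eqref{eq:weak} follows from \eqref{eq:square} and Young's inequality for sequences.
\end{proof}

\subsection{Approximation of resolvents}\label{sec:approx}

To show that a function approximates $R_th$, it is enough that it be weakly close to $h$ and strongly close to an approximate null solution of $\mD$.

\begin{lem}\label{lem:three}
Let $h\in\mH$ and $g,G\in L_2$, with $\mD G$ square integrable. For real $t\ne0$,
$$
  \|R_th-g\|\lesssim|t|^{-1}\|h-g\|_{-1}+\|g-G\|+|t|\,\|\mD G\|.
$$
\end{lem}

\begin{proof}
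Let $J$ be the Fourier multiplier with symbol $I$ for $|t\xi|\le1$ and $\Pi_\xi$ for $|t\xi|>1$. Since $Jh=h$,
$$
  R_th-g=R_tJ(h-g)+(R_tJ-I)(g-G)+R_t(J-I)G+(R_t-I)G.
$$
The second term has norm $\lesssim\|g-G\|$. For the third, $\|(J-I)G\|\le|t|\,\|\curl G\|$ by \eqref{eq:curl}. The fourth equals $-itR_tDBG$.

For the first term, put $r=h-g$; we may assume that $\|r\|_{-1}<\infty$. Then $Jr=(J-\Pi)r+Dv$, where $\hat v=|\xi|^{-2}D_\xi\hat r$. We have $\|(J-\Pi)r\|\le|t|^{-1}\|r\|_{-1}$ and $\|v\|\le\|r\|_{-1}$. It remains to note that $itR_tDv=(I-R_t)B^{-1}v$.
\end{proof}

\begin{prop}\label{prop:approx}
For each $h\in\mH$ and each integer $L\ge1$ there is $y\in\R^n$ such that
\begin{equation}\label{eq:approx}
  \sum_{|k|\le L}\ \sup_{2^k\le|t|<2^{k+1}}\|R_th-\mA_k^yh\|^2\lesssim\|h\|^2,
\end{equation}
with a constant independent of $L$.
\end{prop}

\begin{proof}
First fix $y$ and $k$. Let
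$$
  \mC=\bigcup_{\sigma\in\{0,1\}^n}\triangle_{k+1}^{y+2^k\sigma}
$$
be the family of cubes of side $2^{k+1}$ centred at the points of $y+2^k\Z^n$. Each $Q\in\triangle_k^y$ satisfies $Q\prec P$ for $2^n$ cubes $P\in\mC$, and is disjoint from the others. Choose a partition of unity $\eta_P\in C_0^\infty(P)$, $P\in\mC$, with $0\le\eta_P\le1$ and $|\nabla\eta_P|\lesssim2^{-k}$. Set
$$
  G=\sum_{P\in\mC}\eta_P\,\mA_Ph.
$$
By \eqref{eq:props} and \eqref{eq:product}, $G\in L_2$, and the distribution $\mD G$ on $\R^n$ is the function $\sum_{P,j}(\pd_j\eta_P)Z_j\mA_Ph$. Since $\sum\eta_P=1$ and $\sum\nabla\eta_P=0$, on each $Q\in\triangle_k^y$ we have
\begin{align*}
  G-\mA_Qh&=\sum_{P\in\mC,\ Q\prec P}\eta_P(\mA_Ph-\mA_Qh),\\
  \mD G&=\sum_{P\in\mC,\ Q\prec P}\ \sum_{j=1}^n(\pd_j\eta_P)Z_j(\mA_Ph-\mA_Qh).
\end{align*}
With the notation $e_k(y)=\|\mA^y_kh-\mA^y_{k+1}h\|^2$, it follows that
$$
  \|G-\mA_k^yh\|^2+4^k\|\mD G\|^2\lesssim\sum_{P\in\mC}\sum_{Q\prec P}\|\mA_Ph-\mA_Qh\|_Q^2=\sum_\sigma e_k(y+2^k\sigma).
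$$
Apply Lemma~\ref{lem:three} with $g=\mA_k^yh$, sum over $k$, and use \eqref{eq:weak}. For every $y$, the left hand side of \eqref{eq:approx} is then at most a constant times
$$
  \|h\|^2+\sum_\sigma\sum_{|k|\le L}e_k(y+2^k\sigma).
$$

It remains to choose $y$. For $|k|\le L$, the function $e_k$ is $2^{L+1}\Z^n$-periodic. It is thus defined on the finite group $Y=2^{-L}\Z^n/2^{L+1}\Z^n$, and its mean over $Y$ is unchanged by the shift $2^k\sigma$. So the mean of the double sum over $y\in Y$ is $2^n$ times the mean of $\sum_{|k|\le L}e_k(y)$. This is $\lesssim\|h\|^2$ by \eqref{eq:square}. We take $y$ at which the double sum does not exceed its mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Given $L$, take $y$ from Proposition~\ref{prop:approx}. Let $\chi_L$ be the indicator function of $[2^{-L},2^{L+1})$, and put $G_t=\mA_k^yh$ for $2^k\le t<2^{k+1}$. Then
\begin{equation}\label{eq:both}
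  \tb{\chi_L(t)(R_{\pm t}h-G_t)}\lesssim\|h\|
\end{equation}
for both signs. Subtracting, we get $\tb{\chi_L(t)(R_th-R_{-t}h)}\lesssim\|h\|$.

Next let $2^k\le s<2^{k+1}$ and $c=c_1/(1-c_0)$. The ball of radius $cs$ about $x$ meets a bounded number of cubes $Q\in\triangle_k^y$. By \eqref{eq:props}, each of them has $\|\mA_Qh\|_Q^2\lesssim s^nMh(x)^2$. Hence $\NT(G)\lesssim Mh$. Together with \eqref{eq:NT} and \eqref{eq:both}, this gives $\|\NT(\chi_L(t)R_th)\|\lesssim\|h\|$. Both estimates in the theorem follow by monotone convergence as $L\to\infty$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:unpert} and Lemma~\ref{lem:stable}, there is $\delta=\delta(n,\|A_0\|_\infty,\kappa_{A_0})>0$ such that the three operators $W_A$ exist and are uniformly bounded for $\|A-A_0\|_\infty<\delta$. Put $\epsilon=\delta/5$. The first two steps below apply throughout the ball of radius $\delta$.

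\smallskip
\emph{The Neumann and regularity problems.} By Lemma~\ref{lem:hardy}, the unique solution is
\begin{equation}\label{eq:sol}
  F_t=X_A^{-1}e^{-t|T_A|}W_Ag,
\end{equation}
and it satisfies \eqref{eq:normsF}.

\smallskip
\emph{The Dirichlet problem.} Let $F$ solve (Neu$^\perp$-$A$) with datum $u$, and define $U_t=\mP_tu=(F_t)_\no$. By \eqref{eq:first}, $\nabla_{t,x}U=\pd_tF$. This field is smooth in $t$, solves \eqref{eq:first} and tends to $0$ at infinity, so $U$ solves (Dir-$A$). Since $X\pd_tF_t\in\mH_A^+$, the bounds on $W_A$ for (Neu$^\perp$-$A$) and (Reg-$A$) give
$$
  \|\pd_tU_t\|\approx\|\pd_tF_t\|\approx\|\nabla_xU_t\|,\qquad t>0.
$$
With $|U|\le|F|$, \eqref{eq:normsF} and the first inequality in \eqref{eq:NT}, this proves \eqref{eq:normsU}.

Now let $U$ be any solution with datum $u$. For $s>0$, the field $t\mapsto\nabla_{t,x}U_{s+t}$ solves (Neu$^\perp$-$A$) with datum $\pd_sU_s$. Therefore $\pd_sU_{s+t}=\mP_t\pd_sU_s$. So $U_{s+t}-\mP_tU_s$ is independent of $s$, and letting $s\to\infty$ shows that it vanishes. Letting $s\to0$ gives $U_t=\mP_tu$.

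\smallskip
\emph{Lipschitz dependence.} Let $\|A_i-A_0\|_\infty<\epsilon$ and $\rho=\|A_2-A_1\|_\infty\in(0,2\epsilon)$. For $|z|<4\epsilon$, the matrix $A^z=A_1+z(A_2-A_1)/\rho$ is within $\delta$ of $A_0$. Let $F^z$ be the corresponding solution \eqref{eq:sol}. By Lemma~\ref{lem:hol} and \eqref{eq:W}, both $F_t^z$ and $\pd_tF_t^z$ are holomorphic in $z$ with values in $L_2$. Thus
$$
  F^\rho_t-F^0_t=\frac\rho{2\pi i}\oint_{|z|=3\epsilon}\frac{F_t^z}{z(z-\rho)}\,dz,
$$
and the same formula holds for the $t$-derivatives. By \eqref{eq:normsF}, the Riemann sums for the right hand side have $\mX$-norm $\lesssim(\rho/\epsilon)\|g\|$. They and their $t$-derivatives converge in $L_2$ for each $t$. By dominated convergence, the sums also converge in $L_2$ on each region in the definition of $\NT$. Fatou's lemma now gives $\|F^\rho-F^0\|_\mX\lesssim\rho\|g\|$ for the last three norms in \eqref{eq:normsF}, and these dominate the boundary norms. The same estimate for (Dir-$A$) follows, because $U=F_\no$ and $\nabla_{t,x}U=\pd_tF$.
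\end{proof}

\end{document}
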